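\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cv}[1]{\underline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}
\title{A short construction of co-planar CMC surfaces with Delaunay ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract: we give a short, self-contained proof that a balanced, non-degenerate planar
graph produces a smooth family of constant mean curvature surfaces with Delaunay ends.
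The proof uses Fourier series on a cylinder, one contraction and the finite dimensional
Implicit Function Theorem.}
\medskip

\section{Introduction}
In \cite{K}, Kapouleas showed that a weighted graph in equilibrium can be thickened into a
complete surface of constant mean curvature one (CMC-1), with a sphere at each vertex and a
Delaunay piece of small necksize along each edge or ray. Breiner and Kapouleas \cite{BK}
refined the construction with the method of \cite{KW} and obtained many embedded examples.
In these works every sphere and every neck, including the infinitely many on the ends,
has its own approximate kernel. The solution in \cite{BK} comes from Schauder's fixed point
theorem, which does not by itself provide a smooth family.
\medskip

In \cite{MP}, Mazzeo and Pacard treated a half-Delaunay surface as a single block and attached
it to a minimal surface by matching Cauchy data; see also \cite{MPP}. The matching relies on
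precise expansions of Delaunay surfaces as the necksize goes to zero.
\medskip

In \cite{T1,T}, Traizet recovered the surfaces of Kapouleas by opening nodes in the DPW
method, the co-planar case \cite{T} being the simpler of the two. He obtains a smooth family
by solving Monodromy and Regularity Problems in a loop group, and then has to read the
geometry of the surface from its potential.
\medskip

The purpose of this paper is to prove the main theorem of \cite{T} directly.
Three observations make the proof short.
\begin{itemize}
\item In conformal coordinates, the Jacobi operator of a Delaunay surface of small necksize is a multiple of
$\partial_s^2+\partial_\theta^2+V$ with $0\le V\le 9/4$. This inequality is enough to invert
it on a whole neck or end. We need no catenoid, no approximate kernel away from the vertices
and no asymptotic expansion.
\item When their profiles are parametrized by arclength, all Delaunay surfaces have the same period.
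The mean curvature is then a uniformly smooth function of the necksizes, even on the ends,
and one contraction gives both the solution and its smooth dependence on the parameters.
\item The correction has slope $O(t)$, whereas the height of an unduloid of necksize $t$
increases at rate at least $\sqrt t$ along its profile. This gives embeddedness near the necks.
\end{itemize}

Most of the ingredients are borrowed. The approximate solution, the substitute kernel and
its computation by a flux formula are from \cite{K}; for the flux, see also \cite{KKS}.
Translating the Delaunay pieces to gain decay is the dislocation of \cite{KW,BK}.
The separation of low and high Fourier modes, with a decay rate between $1$ and $2$, is from
\cite{MP}, and Lemma \ref{lem:cylinder} is an elementary variant of the linear theory there.
The arclength formula is Kenmotsu's \cite{Ke}; its constant period is used for another purpose in \cite{APM}.
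Dividing the equations by $t$ and applying the Implicit Function Theorem at $t=0$ follows \cite{T}.
Lemma \ref{lem:rays} is a stress-energy argument in the manner of Connelly \cite{C}.
No result of these papers is assumed: we only use standard elliptic theory \cite{GT}.

\section{Main result}
We keep the notation of \cite{T} and regard $\R^2$ as the plane $x_3=0$ of $\R^3$.
\begin{definition}
A horizontal weighted graph $\Gamma$ consists of finitely many vertices $v_j\in\R^2$, $j\in J$,
edges $[v_j,v_k]$ indexed by a symmetric set $E$ of pairs $(j,k)$, and rays in $\R^2$ indexed by
a finite set $R$ of pairs, disjoint from $E$. The ray $(j,k)$ starts at $v_j$.
Every edge or ray carries a weight $\tau_{jk}\ne0$, and $\tau_{kj}=\tau_{jk}$ on edges.
\end{definition}
Let $u_{jk}$ be the unit vector pointing from $v_j$ along the edge or ray $(j,k)$.
As is implicit in \cite{T}, the vectors $u_{jk}$ at a given vertex are distinct.
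Let $E^+=\{(j,k)\in E:j<k\}$. The lengths and forces are
$$\ell_{jk}=|v_k-v_j|,\qquad F_j=\sum_k\tau_{jk}u_{jk},$$
where a sum over $k$ always runs over the edges and rays at $v_j$.
\begin{definition}
$\Gamma$ is balanced if all $F_j$ vanish. It is non-degenerate if
$\big((F_j)_{j\in J},(\ell_{jk})_{(j,k)\in E^+}\big)$ has surjective differential as a function of
the vertices, the weights and the directions of the rays.
\end{definition}
When all edges have length 2, let $M_0$ be the union of the unit spheres centered at the
vertices and at the points $v_j+2nu_{jk}$, for $(j,k)\in R$ and integers $n\ge1$.
\begin{theorem}[Theorem 1 of \cite{T}]
\label{thm:main}
If $\Gamma$ is balanced and non-degenerate and its edges have length 2, there is a smooth
family $(M_t)_{0<t<\epsilon}$ of immersed CMC-1 surfaces such that:
\begin{enumerate}
\item As $t\to0$, $M_t\to M_0$ in Hausdorff distance on compact subsets of $\R^3$.
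\item $M_t$ has the topology of the boundary of a tubular neighborhood of $\Gamma$.
\item The reflection $\sigma$ in the horizontal plane preserves $M_t$.
\item Each ray $(j,k)$ gives a Delaunay end of $M_t$. As $t\to0$, its weight is equivalent to
$2\pi t\tau_{jk}$ and its axis tends to the ray.
\item $M_t$ is Alexandrov-embedded if the weights are positive.
\item $M_t$ is embedded if the weights are positive and $\Gamma$ is pre-embedded.
\end{enumerate}
\end{theorem}
\begin{definition}
\label{def:pre}
$\Gamma$ is pre-embedded if the following holds, either for $\Gamma$ or for a graph from which
$\Gamma$ is obtained by subdividing edges: two edges or rays make an angle of more than
$60^\circ$ if they share an endpoint, and are more than $2$ apart if they do not.
\end{definition}
\begin{remark}
In \cite{T} this condition is stated for $\Gamma$ itself. Allowing subdivision enlarges the class,
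which matters because the neighbors of an edge of length 2 are at most 2 apart.
As in \cite{T}, two rays may have the same direction, a case excluded in \cite{BK}.
In Point (2), $\Gamma$ is an abstract graph: crossings are ignored.
\end{remark}

\section{Background}
\subsection{Mean curvature}
The unit sphere with its outward normal has $H=1$. Under a normal variation $\varphi N$ of an
immersion $Y$, the derivative of $2(1-H)$ is $L\varphi$, where $L=\Delta+|A|^2$ is the Jacobi
operator. On $\Sp^2$ we have $L=\Delta+2$. Its kernel consists of the linear functions, and it is
an isomorphism between their orthogonal complements in $C^{2,\alpha}$ and $C^{0,\alpha}$.
(We fix $\alpha\in(0,1)$.)

Let $\Omega$ be a compact domain with outward conormal $\eta$.
From $\Delta Y=-2HN$ and Stokes' theorem we get the flux formula
\begin{equation}
\label{eq:flux}
\int_\Omega 2(1-H)N=\int_{\partial\Omega}\eta+\int_{\partial\Omega}Y\times dY.
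\end{equation}

\subsection{Delaunay surfaces}
For $0<|a|\le1/20$, let $b=1-a$ and
$$r_a(l)=\sqrt{a^2\cos^2l+b^2\sin^2l},\qquad
h_a(l)=\int_{-\pi/2}^l\Big(r_a+\frac{ab}{r_a}\Big).$$
Given a unit vector $u$, let $\omega=\omega(\theta)$ describe the unit circle of $u^\perp$ at unit speed, and set
$$D_a(l,\omega)=h_a(l)\,u+r_a(l)\,\omega,\qquad N_a=-r_a'\,u+h_a'\,\omega.$$
We often drop the index $a$. Since $(rr')^2=(r^2-a^2)(b^2-r^2)$ and $rh'=r^2+ab$, we have
$r'^2+h'^2=1$. So $l$ is arclength and $N_a$ is a unit normal. The principal curvatures are
$h'/r=1+ab/r^2$ and $h''/r'=1-ab/r^2$, hence $H=1$.
This is the Delaunay surface of signed necksize $a$. Its weight, that is its flux, is $2\pi ab$.
At the waist $l=0$ we have $r=|a|$ and $\partial_lD_a=\operatorname{sign}(a)u$.

For $a=0$ we take $r_0=h_0'=|\sin l|$ and $h_0(-\pi/2)=0$. The map $D_0$ parametrizes a chain of unit
spheres and collapses the circles $l\in\pi\Z$ to their tangency points. By dominated convergence,
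$D_a\to D_0$ locally uniformly as $a\to0$. For $-\pi<l<0$, $D_a$ is smooth in $(a,l,\theta)$, including at $a=0$.

In the coordinate $s=\int_0^l dl/r$, the metric is $r^2(ds^2+d\theta^2)$. As $|a|\le r\le b$,
\begin{equation}
\label{eq:V}
r^2L=\partial_s^2+\partial_\theta^2+V,\qquad
0\le V=2\Big(r^2+\frac{a^2b^2}{r^2}\Big)\le2(a^2+b^2)\le\frac94.
\end{equation}
\begin{lemma}
\label{lem:uniform}
Let $0<|\cv a|\le1/40$ and $a/\cv a\in[\frac12,2]$. The functions $(r_a/r_{\cv a})^{\pm1}$,
$r_a'$, $h_a'$, $V$ and their iterated derivatives by $r_{\cv a}\partial_l$ and $a\partial_a$
are bounded by constants depending only on the number of derivatives.
\end{lemma}
Proof: let $\cA_a$ be the algebra of polynomials in the bounded functions
$a$, $\cos l$, $\sin l$, $r$, $a/r$, $(\sin l)/r$. It contains $h'$ and $V$.
Since $r^2=a^2+(1-2a)\sin^2l$, it also contains
$$r\partial_l\log r=r'=(1-2a)\cos l\;\frac{\sin l}{r}\quad\mbox{ and }\quad
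a\partial_a\log r=\Big(\frac ar\Big)^2-a\Big(\frac{\sin l}r\Big)^2.$$
It is therefore stable under $r_a\partial_l$ and $a\partial_a$.
The quotient $q=r_{\cv a}/r_a$ lies in $[\frac12,2]$, and $r_{\cv a}\partial_l=q\,r_a\partial_l$.
So the algebra generated by $\cA_a$, $\cA_{\cv a}$ and $q^{\pm1}$ consists of bounded functions and
is stable under $r_{\cv a}\partial_l$ and $a\partial_a$.\cqfd

\subsection{Functional spaces on a cylinder}
Let $T=I\times\Sp^1$, where $I=[-S,S]$ or $I=[-S,\infty)$ and $S\ge1$. Define
$$w(s)=e^{-\frac54\operatorname{dist}(s,\partial I)},\qquad
\|\varphi\|_{C_w^{n,\alpha}(T)}=\sup_{s_0\in I}\frac{\|\varphi\|_{C^{n,\alpha}(T\cap\{|s-s_0|\le1\})}}{w(s_0)}.$$
Let $\cD(T)$ be the closed subspace of $C_w^{2,\alpha}(T)$ defined by the following conditions on the Fourier
coefficients $\varphi_m(s)$:
\begin{itemize}
\item $\varphi_m=0$ on $\partial I$ for $|m|\ge2$;
\item if $I$ is bounded, $\varphi_m(0)=\varphi_m'(0)=0$ for $|m|\le1$.
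\end{itemize}
\begin{lemma}
\label{lem:cylinder}
Let $V(s)$ satisfy $0\le V\le9/4$ and $|\partial_sV|\le C_1$. Then
$\partial_s^2+\partial_\theta^2+V$ is an isomorphism from $\cD(T)$ to $C_w^{0,\alpha}(T)$,
and its inverse is bounded in terms of $C_1$ only.
\end{lemma}
Proof: we have to solve $\varphi_m''+(V-m^2)\varphi_m=g_m$, where primes now denote $s$-derivatives.

Let $|m|\le1$. Then $|1+m^2-V|\le2$, so a real solution $z$ of the homogeneous equation satisfies
$$|(z^2+z'^2)'|=2\,|(1+m^2-V)zz'|\le2(z^2+z'^2).$$
Between $s_1$ and $s$, the length of $(z,z')$ thus changes by a factor of at most $e^{|s-s_1|}$.
Let $s_*=0$ if $I$ is bounded and $s_*=\infty$ otherwise. Variation of constants gives the solution
$$\varphi_m(s)=\int_{s_*}^sG_m(s,s_1)g_m(s_1)\,ds_1,\qquad |G_m|,\,|\partial_sG_m|\le e^{|s-s_1|}.$$
On the interval of integration, $w(s_1)=e^{-\frac54|s-s_1|}w(s)$.

Let $|m|\ge2$. Then $m^2-V\ge7/4$. By the maximum principle, the Dirichlet Green function $G_m$ on $I$ satisfies
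$|G_m(s,s_1)|\le e^{-\frac{\sqrt7}2|s-s_1|}$. We take $\varphi_m=\int_IG_mg_m$, and note that
$w(s_1)\le e^{\frac54|s-s_1|}w(s)$.

Since $1+\frac1{20}<\frac54<\frac{\sqrt7}2-\frac1{20}$, we have in both cases
$$\frac{|\varphi_m(s)|}{w(s)}\le\int_Ie^{-|s-s_1|/20}\,\frac{|g_m(s_1)|}{w(s_1)}\,ds_1.$$
By Minkowski's inequality and Parseval's identity,
$\|\varphi(s,\cdot)\|_{L^2(\Sp^1)}\le Cw(s)\|g\|_{C_w^{0,\alpha}}$.
The three low modes are bounded in $C_w^{2,\alpha}$ by the formula above and their equation.
The sum of the others has zero boundary values, so it is bounded in $C_w^{2,\alpha}$ by elliptic regularity
and the interior and boundary Schauder estimates on the bands $|s-s_0|\le2$.

It remains to prove injectivity. If $g=0$, the high modes vanish by the maximum principle.
The low modes vanish because they have zero Cauchy data at $0$ or decay faster than $e^{-s}$.\cqfd

\section{Strategy}
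We attach to each sphere exact Delaunay pieces. Their directions and necksizes are free
parameters $p$, and each piece may be translated by a small vector $d_{jk}$. At first we let
the pieces coming from the two endpoints of an edge differ by a translation, which does
not affect the mean curvature. For every $p$, we find $d$ and a normal graph which is CMC-1
up to an error measured by one vector $c_j$ per vertex. The flux formula shows that $c_j/t$
is, in the limit, an invertible linear function of the force. Non-degeneracy then allows us to choose $p$ so that all
$c_j$ vanish and the pieces fit together.

From now on $t>0$ is small, and the constants $C$ and $O(\cdot)$ do not depend on $t$ or $p$.

\section{The approximate solution}
\subsection{The underlying surface}
Fix $\rho\in(0,\frac14)$ such that, for each $j$, the closed caps of radius $4\rho$ centered at the points
$u_{jk}\in\Sp^2$ are disjoint. Let $S_j$ be a copy of $\Sp^2$ punctured at these points.
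On the cap centered at $u=u_{jk}$ we use the polar coordinates
\begin{equation}
\label{eq:polar}
x=D_0(l,\omega)=\cos l\;u_{jk}-\sin l\;\omega,\qquad -4\rho\le l<0.
\end{equation}
The {\em tube} $T_{jk}$ is the cylinder of pairs $(l,\omega)$ with $|l|\le2\rho$ for an edge
and $l\ge-2\rho$ for a ray. For an edge, identify $T_{jk}$ with $T_{kj}$ by
$(l,\omega)\mapsto(-l,\omega)$. Glue the part $l<0$ of each $T_{jk}$ to $S_j$ by \eqref{eq:polar}.
The result is a surface $\Sigma$, independent of all parameters. It is covered by the tubes and the
{\em cores} $K_j$, where $K_j$ is $S_j$ minus the open caps of radius $\rho$.

The reflection $\sigma$ acts on $\Sigma$. All real functions on $\Sigma$ will be $\sigma$-invariant, and the
vectors $c_j$, $d_{jk}$, $e_{jk}$ will be horizontal. Every operation below commutes with $\sigma$,
so preserves these conditions.

\subsection{The immersion}
The parameter $p$ consists of unit vectors $e_{jk}$ and real numbers $\kappa_{jk}$ for $(j,k)\in E\cup R$,
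with $e_{kj}=-e_{jk}$ and $\kappa_{kj}=\kappa_{jk}$ on edges. It stays close to the central value
$\cv p=(u_{jk},\tau_{jk})$. The necksizes are $a_{jk}=t\kappa_{jk}$.
The dislocation $d$ consists of small vectors $d_{jk}$ for $(j,k)\in E\cup R$, with no relation
between $d_{jk}$ and $d_{kj}$.

Let $\Theta_{jk}$ be the rotation about the vertical axis which takes $u_{jk}$ to $e_{jk}$.
By cutting off the angles of these rotations, we obtain a diffeomorphism $\Theta_j$ of $\Sp^2$, smooth in $p$,
which is $\Theta_{jk}$ on the cap of radius $3\rho$ about $u_{jk}$, and is the identity outside the caps of radius $4\rho$
and for $p=\cv p$. Let $\chi_{jk}$ be a radial cutoff function on $\Sp^2$, equal to $1$ on the
cap of radius $2\rho$ and supported in the cap of radius $3\rho$. Define
$$X_j=\begin{cases}
\Theta_j+\sum_k\chi_{jk}\big(\Theta_{jk}(D_{a_{jk}}-D_0)+d_{jk}\big)&\mbox{ on $S_j$,}\\
\Theta_{jk}D_{a_{jk}}+d_{jk}&\mbox{ on $T_{jk}$.}
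\end{cases}$$
The two formulas agree on the overlap. On compact subsets of $S_j$, the map $X_j$ is smooth in
$(t,p,d,x)$, including at $t=0$, and $X_j=\Theta_j$ when $t=0$ and $d=0$. In particular $X_j$ is an immersion.

Since $r$ and $h'$ are even, $h(l)+h(-l)=2h(0)$. So for an edge
\begin{equation}
\label{eq:jump}
X_j-X_k=2h_{a_{jk}}(0)\,e_{jk}+d_{jk}-d_{kj}\quad\mbox{ on $T_{jk}$,}
\end{equation}
which is a constant vector. Hence the maps $X_j$ have a common unit normal $N$, equal to $\Theta_{jk}N_{a_{jk}}$ on the tubes.
For a small function $\varphi$ on $\Sigma$, the graphs $X_j+\varphi N$ have a common mean curvature $H:\Sigma\to\R$.

\subsection{The equation}
Fix a smooth non-zero function $\psi_j\ge0$ on $S_j$, supported outside the caps of radius $4\rho$. The operator
$$A_jc=\int_{\Sp^2}\psi_j\ip cx\,x$$
is positive definite. For $y=(\varphi,d,c)$, where $c=(c_j)_{j\in J}$, define
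$$\cH_t(p,y)=2(1-H)+\sum_j\psi_j\ip{c_j}x.$$

On $T_{jk}$, let $\cv r=r_{t\tau_{jk}}$ and $s=\int_0^ldl/\cv r$. These depend on $t$ but not on $p$,
and they make $T_{jk}$ a cylinder as in Lemma \ref{lem:cylinder}.
Let $\cX_t$ and $\cY_t$ be the Banach spaces of triples $y$ and of functions $g$ with norms
\begin{align*}
\|y\|&=\sum\|\varphi\|_{C^{2,\alpha}(K_j)}+\sum\|\varphi\|_{C_w^{2,\alpha}(T_{jk})}+|d|+|c|,\\
\|g\|&=\sum\|g\|_{C^{0,\alpha}(K_j)}+\sum\|\cv r^2g\|_{C_w^{0,\alpha}(T_{jk})}.
\end{align*}
Where a tube meets a core, $\cv r$ and $w$ are bounded below and the two kinds of norm are uniformly equivalent.
Since $|\partial_s\log\cv r|=|\partial_l\cv r|\le1$, we have on each tube
\begin{equation}
\label{eq:wr}
w\le C\,\cv r.
\end{equation}
\begin{proposition}
\label{prop:smooth}
On a ball centered at $(\cv p,0)$, of radius independent of $t$:
\begin{enumerate}
\item $\cH_t$ is a smooth map to $\cY_t$, and its derivatives of each order are bounded independently of $t$.
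\item $\cH_t(p,0)$ and its derivatives with respect to $p$ are $O(t)$.
\end{enumerate}
\end{proposition}
Proof: the function $\cH_t(p,0)$ vanishes on the tubes. On the cores it is smooth in $(t,p,x)$ and vanishes at $t=0$.
This proves Point (2). Point (1) is clear on the cores.

On a tube, $H$ is the mean curvature of $Y=D_a+\varphi N_a$, where $a=t\kappa$.
Let $\mathsf j\varphi$ be the list of derivatives of $\varphi$ of order $0$, $1$, $2$ in $(s,\theta)$, and let $z=\mathsf j\varphi/\cv r$.
The mean curvature is a smooth function of the first and second derivatives of $Y$, homogeneous of degree $-1$.
So $\cv rH$ is the same function of these derivatives divided by $\cv r$.
These quotients are affine in $z$. By Lemma \ref{lem:uniform}, their coefficients are bounded together with all
derivatives in $(\kappa,s,\theta)$. At $z=0$ we have $H=1$, and the vectors
$$Y_s/\cv r=h'u+r'\omega,\qquad Y_\theta/\cv r=(r/\cv r)\,\omega_\theta$$
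are orthogonal with lengths in $[\frac12,2]$. Taylor's formula gives $\cv r(1-H)=Q(\kappa,s,\theta,z)\cdot z$,
where $Q$ and all its derivatives are uniformly bounded for $z$ in a fixed small ball. That is,
$$\cv r^2(1-H)=Q(\kappa,s,\theta,\mathsf j\varphi/\cv r)\cdot\mathsf j\varphi.$$
By \eqref{eq:wr}, $\varphi\mapsto\mathsf j\varphi/\cv r$ is uniformly bounded from $C_w^{2,\alpha}$ to the unweighted
space $C^{0,\alpha}$. So the first factor is a uniformly smooth map to $C^{0,\alpha}$.
The second factor is a bounded linear map to $C_w^{0,\alpha}$.\cqfd

\section{The Linear Problem}
The differential of $\cH_t$ with respect to $y$ at $(\cv p,0)$ has the form
$$\Lambda_t(\varphi,d,c)=L_t\varphi+B_td+\sum_j\psi_j\ip{c_j}x.$$
Here $L_t$ is the Jacobi operator, and $B_td$ vanishes on the tubes, which $d$ only translates.
As $t\to0$, the coefficients of $L_t$ and $B_t$ converge smoothly on compact subsets of $S_j$ to those of
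$$L_0=\Delta+2,\qquad B_0d=L_0\Big(\sum_k\chi_{jk}\ip{d_{jk}}x\Big),$$
because the tangential part of a variation of the round sphere does not change $H$.
\begin{proposition}
\label{prop:linear}
There is a linear map $P_t:\cY_t\to\cX_t$ with $\|P_t\|\le C$ and $\|\Lambda_tP_t-\mathrm{id}\|\le\frac14$.
\end{proposition}
Proof: we define $P_tg$ in three linear steps. For the estimates, assume $\|g\|\le1$.
\begin{enumerate}
\item {\em Solve on the tubes.} By \eqref{eq:V} and Lemmas \ref{lem:uniform} and \ref{lem:cylinder}, on each tube $T$ the
equation $L_t\varphi_0=g$ has a unique solution in $\cD(T)$, and its norm is at most $C$.
Fix a cutoff function $\zeta(l)$, supported in the interior of the tubes and equal to $1$ outside the cores.
Let $\varphi_1=\zeta\varphi_0$ and $g_1=g-L_t\varphi_1$.
Then $g_1$ vanishes outside the cores. For each $j$ we regard it as a function on $\Sp^2$, bounded in $C^{0,\alpha}$.

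\item {\em Solve on the spheres.} Let $c_j=A_j^{-1}\int_{\Sp^2}g_1x$. Then $g_1-\psi_j\ip{c_j}x$ is orthogonal to
the linear functions. Let $\phi_j$ be the solution of
$$L_0\phi_j=g_1-\psi_j\ip{c_j}x$$
which is orthogonal to them. It is bounded in $C^{2,\alpha}$. Define
$$d_{jk}=\phi_j(u_{jk})\,u_{jk}+\nabla\phi_j(u_{jk}),\qquad
\widetilde\phi_j=\phi_j-\sum_k\chi_{jk}\ip{d_{jk}}x.$$
Then $\widetilde\phi_j$ and its gradient vanish at $u_{jk}$. Moreover $L_0\widetilde\phi_j=0$ on the caps of
radius $\rho$, so all derivatives of $\widetilde\phi_j$ are bounded on the caps of radius $\rho/2$.
There, $\widetilde\phi_j$ and its iterated derivatives by $\sin l\,\partial_l$ and $\partial_\theta$ are $O(l^2)$.

\item {\em Cut off at the punctures.} For $\delta<\rho/4$, multiply $\widetilde\phi_j$ near each puncture by a
fixed smooth function of $|l|/\delta$, equal to $0$ for $|l|\le\delta$ and to $1$ for $|l|\ge2\delta$.
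Extending by zero gives a function $\varphi_2$ on $\Sigma$, which obeys the same $O(l^2)$ bounds uniformly in $\delta$.
We set $P_tg=(\varphi_1+\varphi_2,d,c)$.
\end{enumerate}
The error $\Lambda_tP_tg-g$ vanishes outside the surfaces $S_j$, and on $S_j$ it is
\begin{equation}
\label{eq:error}
L_0(\varphi_2-\widetilde\phi_j)+(L_t-L_0)\varphi_2+(B_t-B_0)d.
\end{equation}
On the annuli $\delta\le|l|\le2\rho$ of $S_j$ we have, smoothly as $t\to0$,
$$\cv r\to|\sin l|,\qquad\partial_s\to|\sin l|\,\partial_l,\qquad w\to\Big(\frac{\tan(|l|/2)}{\tan\rho}\Big)^{5/4}.$$
So for $t$ small depending on $\delta$, we have $\|P_tg\|\le C$. The first term of \eqref{eq:error} is supported in
$\delta\le|l|\le2\delta$ and has norm at most $C\delta^{2-5/4}$, with $C$ independent of $\delta$.
Fix $\delta$ so that this is at most $1/8$. The other two terms are then supported in a fixed compact subset of $S_j$, so they
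tend to $0$ with $t$, uniformly in $g$.\cqfd

\section{Solving all equations}
\subsection{The contraction}
\begin{proposition}
\label{prop:contraction}
There is a ball $U$ centered at $\cv p$ such that, for $t$ small and $p\in U$, the equation $\cH_t(p,y)=0$ has
a solution $y_t(p)=(\varphi,d,c)$ with the following properties:
\begin{enumerate}
\item $y_t(p)$ and its derivatives with respect to $p$ are $O(t)$ in $\cX_t$.
\item $d$ and $c$ are smooth in $(t,p)$, and $\varphi$ is smooth on $(0,\epsilon)\times U\times\Sigma$.
\end{enumerate}
\end{proposition}
Proof: for $g\in\cY_t$, let
$$\Phi(g)=g-t^{-1}\cH_t(p,tP_tg)=g-t^{-1}\cH_t(p,0)-\int_0^1d_y\cH_t(p,\lambda tP_tg)P_tg\,d\lambda.$$
By Propositions \ref{prop:smooth} and \ref{prop:linear}, $\|\Phi(0)\|\le C_0$ for some constant $C_0$.
On the ball $\|g\|\le3C_0$, the derivatives of $\Phi$ with respect to $(p,g)$ are bounded independently of $t$, and
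$$\|d_g\Phi\|\le\tfrac14+C(|p-\cv p|+t)\le\tfrac12$$
if $U$ and $t$ are small. So $\Phi$ is a contraction of this ball. Its fixed point $g$ has norm at most $2C_0$ and is smooth in $p$.
Differentiating $g=\Phi(g)$ shows that its derivatives are uniformly bounded.
Then $y_t(p)=tP_tg$ satisfies Point (1).
Point (2) is the smooth dependence of a fixed point on parameters. Because the norms depend on $t$, we give the details in
Appendix \ref{app:smooth}.\cqfd

By \eqref{eq:wr} and Lemma \ref{lem:uniform}, the displacement $\xi=\varphi N_a$ satisfies on each tube
\begin{equation}
\label{eq:xi}
|\xi|+|\partial_\theta\xi|\le Ct\,r,\qquad|\partial_l\xi|\le Ct.
\end{equation}

\subsection{The forces}
\begin{proposition}
\label{prop:force}
As $t\to0$, $-\frac1{2\pi t}A_jc_j$ converges to $\sum_k\kappa_{jk}e_{jk}$ in $C^1(U)$.
\end{proposition}
Proof: apply \eqref{eq:flux} to $Y=X_j+\varphi N$ on the closure of $S_j$ in $\Sigma$, which is bounded by the waists $l=0$.
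There $2(1-H)=-\psi_j\ip{c_j}x$, and $Y=x+O(t)$ in $C^1$ on the support of $\psi_j$. So the left side is $-A_jc_j+O(t^2)$.

By \eqref{eq:xi}, the image of the waist of $T_{jk}$ is a closed curve of length $2\pi|a_{jk}|+O(t^2)$ with conormal
$\operatorname{sign}(a_{jk})e_{jk}+O(t)$. The integral of $Y\times dY$ on a closed curve is bounded by the square of its length. Hence
$$-A_jc_j=2\pi t\sum_k\kappa_{jk}e_{jk}+O(t^2).$$
This gives uniform convergence. The second derivatives of $c_j/t$ in $p$ are bounded, so the convergence is $C^1$ by the
Arzel\`a-Ascoli Theorem.\cqfd

\subsection{Fixing the directions of the rays}
The next lemma is only needed for Point (6) of Theorem \ref{thm:main}, to prevent parallel ends from crossing.
\begin{lemma}
\label{lem:rays}
If the weights are positive and no component of $\Gamma$ lies in a line, then $\Gamma$ remains non-degenerate when the
directions of the rays are held fixed.
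\end{lemma}
Proof: assume that $\sum_j\ip{z_j}{dF_j}+\sum_{E^+}\mu_{jk}\,d\ell_{jk}$ vanishes on all variations of the vertices and weights,
where $z_j\in\R^2$ and $\mu_{jk}\in\R$.
Varying the weights gives $z_k-z_j\perp u_{jk}$ on edges and $z_j\perp u_{jk}$ on rays.
The variation $dv_j=z_j$ then has $d\ell_{jk}=0$ and $du_{jk}=(z_k-z_j)/2$ on edges. It gives
$\sum_{E^+}\tau_{jk}|z_k-z_j|^2=0$, so $z_j$ is a constant $z$ on each component. Summing over a component,
$$0=\sum_j\ip{v_j}z\ip{F_j}z=-2\sum_{E^+}\tau_{jk}\ip{u_{jk}}z^2.$$
Thus $z$ is orthogonal to all edges and rays of the component, and $z=0$.
Finally, the forms $d\ell_{jk}$ involve only the vertices and are independent by non-degeneracy, so $\mu_{jk}=0$.\cqfd

If the weights are positive, a component which lies in a line is the whole line, with a constant weight $\tau$.
For such a component we take the unduloid $D_{t\tau}$ about this line, translated so that its limit spheres are those of $M_0$,
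and we leave it out of the next subsection.

\subsection{The Implicit Function Theorem}
Introduce points $\widehat v_j\in\R^2$ close to $v_j$. With $c$ and $d$ given by Proposition \ref{prop:contraction}, define
$$\cE_t(\widehat v,p)=\Big(\big(-\tfrac1{2\pi t}A_jc_j\big)_{j\in J},\;
\big(\widehat v_k-\widehat v_j-2h_{a_{jk}}(0)e_{jk}-d_{jk}+d_{kj}\big)_{(j,k)\in E^+}\Big).$$
\begin{proposition}
\label{prop:implicit}
For small $t>0$, the equation $\cE_t=0$ has a solution $(\widehat v,p)$ which is smooth in $t$ and tends to $(v,\cv p)$ as $t\to0$.
If the weights are positive, it can be chosen with $e_{jk}=u_{jk}$ for all rays.
\end{proposition}
Proof: $h_{t\kappa}(0)$ tends to $1$, and its $\kappa$-derivatives are bounded by Lemma \ref{lem:uniform}, so it converges in $C^1$.
By Propositions \ref{prop:contraction} and \ref{prop:force}, $\cE_t$ converges in $C^1$ to
$$\cE_0(\widehat v,p)=\Big(\big(\textstyle\sum_k\kappa_{jk}e_{jk}\big)_{j\in J},\;
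\big(\widehat v_k-\widehat v_j-2e_{jk}\big)_{(j,k)\in E^+}\Big).$$
Since $\Gamma$ is balanced with edges of length 2, $\cE_0(v,\cv p)=0$.

We claim that $d\cE_0(v,\cv p)$ is onto. When each edge vector $e_{jk}$ is the direction of $\widehat v_k-\widehat v_j$, we have
$\cE_0=\big((F_j),((\ell_{jk}-2)e_{jk})\big)$, with the forces and lengths of the deformed graph.
By non-degeneracy, the image of $d\cE_0$ contains all vectors whose edge components are parallel to the $u_{jk}$.
Modulo these, rotating one $e_{jk}$ supplies the component orthogonal to $u_{jk}$. This proves the claim.
For positive weights, Lemma \ref{lem:rays} shows that it still holds with $e_{jk}=u_{jk}$ fixed on the rays.

Restrict $\cE_t$ to a submanifold through $(v,\cv p)$ on which $d\cE_0$ is bijective.
The map $\cE_t$ and its differential in $(\widehat v,p)$ are continuous for $t\ge0$, and $\cE_t$ is smooth in all variables for $t>0$.
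The Implicit Function Theorem gives a solution which is continuous for $t\ge0$ and smooth for $t>0$.\cqfd

For this solution all $c_j$ vanish, so $H=1$. By \eqref{eq:jump}, the maps $\widehat v_j+X_j+\varphi N$ agree on the tubes.
They define a smooth family of CMC-1 immersions $f_t:\Sigma\to\R^3$, which we call $M_t$.

\section{Geometry of the immersion}
We use the following two properties, which also hold for the unduloids set aside above.
\begin{itemize}
\item[(a)] On compact subsets of $S_j$, $f_t$ converges in $C^1$ to $x\mapsto v_j+x$.
\item[(b)] On $T_{jk}$, $f_t$ is $D_a+\xi$ followed by a rigid motion which tends to the translation by $v_j$.
Here $a/t\to\tau_{jk}$, and $\xi=\varphi N_a$ satisfies \eqref{eq:xi} with $\varphi\in C_w^{2,\alpha}$.
If the weights are positive and $(j,k)$ is a ray, the rigid motion is a translation.
\end{itemize}

\subsection{Convergence, topology and ends}
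By (a) and (b), $f_t$ converges locally uniformly to the map $f_0$ equal to $v_j+x$ on $S_j$ and to $v_j+D_0$ on $T_{jk}$.
The image of $f_0$ is $M_0$. Since $h_a(l+\pi)-h_a(l)=2h_a(0)\to2$, we have $|f_t|\ge l/2-C$ on the tube of a ray.
So the maps $f_t$ are proper uniformly in $t$, and Point (1) of Theorem \ref{thm:main} follows.

The surface $\Sigma$ is orientable. It is made of a sphere with holes for each vertex, an annulus for each edge and a half-cylinder for each ray,
which is Point (2). Point (3) holds because $f_t\circ\sigma=\sigma\circ f_t$.
By (b), each end is the normal graph of an exponentially decaying function over a Delaunay surface.
Its weight is $2\pi a(1-a)\sim2\pi t\tau_{jk}$ and its axis tends to the ray. This is Point (4).

\subsection{Solid tubes}
From now on the weights are positive. We define the solid tubes by allowing $|\omega|\le1$, and we use the same
formula for $D_a(l,\omega)$ for all $\omega\in u_{jk}^\perp$.
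\begin{proposition}
\label{prop:tube}
For small $t$, the restriction of $f_t$ to a tube extends to an embedding of the solid tube.
\end{proposition}
Proof: we have
$$h'=r+ab/r\ge2\sqrt{ab}\ge\sqrt t/C.$$
So $D_a$, with $\omega$ ranging over $u_{jk}^\perp$, is a diffeomorphism onto a slab or half-space $Z$.
From $dD_a=(h'u+r'\omega)\,dl+r\,d\omega$ we get, for $|\omega|\le2$,
$$|dl|+r|d\omega|\le Ct^{-1/2}|dD_a|.$$
Fix a smooth function $\beta$ supported in $(\frac12,2)$ with $\beta(1)=1$, and extend $\xi$ as $\beta(|\omega|)\,\xi(l,\omega/|\omega|)$.
By \eqref{eq:xi},
$$|d\xi|\le Ct\,(|dl|+r|d\omega|)\le C\sqrt t\,|dD_a|.$$
Hence $\xi\circ D_a^{-1}$ has differential of norm at most $\frac12$ on the convex set $Z$.
It follows that $\mathrm{id}+\xi\circ D_a^{-1}$ is an embedding, and so is $D_a+\xi$.\cqfd

\subsection{Embeddedness}
\begin{proposition}
For small $t$, $M_t$ is Alexandrov-embedded. If $\Gamma$ is pre-embedded, it is embedded.
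\end{proposition}
Proof: repeat the definition of $\Sigma$ with solid tubes and with closed unit balls minus the points $u_{jk}$, glued by \eqref{eq:polar}.
This gives a 3-manifold $W$ with boundary $\Sigma$.
By (a), $f_t|_{K_j}$ extends to the $j$-th ball as a map which converges in $C^1$ to $v_j+x$.
(Cut off $f_t-v_j-x$ outside $K_j$ and extend it radially using $\beta$.)
On the slices $-2\rho\le l\le-\rho$, the extension of Proposition \ref{prop:tube} also converges in $C^1$ to $v_j+x$, and the two
extensions agree on $\Sigma$. Interpolating between them with $\zeta(l)$ gives, for small $t$, a proper immersion $W\to\R^3$ which extends $f_t$.
The ends are embedded, and $W$ is compactified by adding one boundary point for each ray. So $M_t$ is Alexandrov-embedded.

Now let $\Gamma$ be pre-embedded. Consider two spheres of $M_0$ which are not consecutive along an edge or ray.
We claim that their centers are more than 2 apart. In the graph of Definition \ref{def:pre}, this is clear if the centers lie on the same
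edge or ray, or on two with no common endpoint. Otherwise they are at distances $m,n\ge2$ from a common endpoint, and
their squared distance exceeds $m^2+n^2-mn\ge4$.
Consequently $f_0$ is injective, except that it collapses each circle $l\in\pi\Z$ of each tube to a point.

Assume that $f_{t_n}(x_n)=f_{t_n}(x_n')$ with $x_n\ne x_n'$ and $t_n\to0$. By Proposition \ref{prop:tube}, $x_n$ and $x_n'$
do not lie in the same tube. By (b), the image of the tube of a ray stays within distance $1+o(1)$ of that ray.
Two rays either diverge from a common endpoint or are more than 2 apart, so the points $f_{t_n}(x_n)$ remain bounded.
By uniform properness we may assume that $x_n\to x$ and $x_n'\to x'$, with $f_0(x)=f_0(x')$.
The points $x$ and $x'$ cannot be interior to the same tube. Hence $x=x'$, and this point lies in some $S_j$.
But by (a), $f_t$ is injective on a fixed neighborhood of $x$ for small $t$, a contradiction.\cqfd

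Points (5) and (6) are proved, and with them Theorem \ref{thm:main}.

\appendix
\section{Smooth dependence on $t$}
\label{app:smooth}
We prove Point (2) of Proposition \ref{prop:contraction}. Fix a small $t_0>0$ and let $t$ be close to $t_0$.
Replacing $t_0$ by $t$ in $\cH$ is the same as multiplying every $\kappa_{jk}$ by $t/t_0$.
So by Proposition \ref{prop:smooth}, $\cH_t(p,y)$ is smooth in $(t,p,y)$ for the norms of $t_0$.
For the same norms, $L_t$ is a smooth family of operators on each tube, and the conditions defining $\cD(T)$ do not depend on $t$.
As $L_{t_0}$ is invertible on $\cD(T)$, so is $L_t$, and its inverse is smooth in $t$.
Using this inverse in Step (1) of the proof of Proposition \ref{prop:linear}, we obtain a smooth family
$\widetilde P_t:\cY_{t_0}\to\cX_{t_0}$ with $\widetilde P_{t_0}=P_{t_0}$.

We claim that $\widetilde P_t=P_t$ on $\cY_t\cap\cY_{t_0}$. On the tube of an edge, the spaces for $t$ and $t_0$ are equal as sets.
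On the tube of a ray, $\cv r$ is periodic, so they are H\"older spaces in $(l,\theta)$ with weights comparable to
$e^{-\gamma(t)l}$ and $e^{-\gamma(t_0)l}$, for some rates $\gamma(t)$ and $\gamma(t_0)$.
The spaces with the smaller rate contain the others, and $L_t$ is injective on the larger domain.
So the two inverses agree where both are defined, which proves the claim.

Define $\widetilde\Phi$ as $\Phi$, with $\widetilde P_t$ in place of $P_t$. It is smooth in $(t,p,g)$.
For $t$ close to $t_0$ it is still a contraction of the ball of radius $3C_0$ in $\cY_{t_0}$, with an interior fixed point, which is
therefore smooth in $(t,p)$. By the claim, the iterates of $0$ under $\Phi$ and $\widetilde\Phi$ are the same functions, so the two fixed points coincide.
Hence $(t,p)\mapsto y_t(p)$ is smooth with values in $\cX_{t_0}$.
Differentiating the elliptic equation $\cH_t=0$ in $(t,p)$ and using interior Schauder estimates shows that $\varphi$ is smooth in all variables.\cqfd

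\end{document}
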